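\documentclass[11pt,journal]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{ard}{Assumption A-RD}
\newcommand{\E}{\mathbb E}
\newcommand{\Eb}{\overline{\mathbb E}}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\TV}{\operatorname{TV}}

\title{Universality of the Rate-Distortion Risk in\\ Multiterminal Estimation from Compressed Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that several terminals observe dependent data, and that each compresses its observations with a code approaching its own rate-distortion (RD) function. The codes are otherwise arbitrary: they may be deterministic, identical, linear, or designed jointly. We prove that they behave as independent test channels whenever every two terminals have maximal correlation below one. More precisely, the posterior of the data given any set of messages is within $o(n)$, in relative entropy, of the posterior that the RD test channels would produce. When these test channels are unique, the minimal estimation risk converges to the RD risk, the Markov lemma holds, and the joint entropies of the messages converge to the Berger--Tung values. Only pairs of terminals enter the condition, so algebraic relations such as $Y_3=Y_1\oplus Y_2$ are allowed. On finite alphabets the condition is sharp: these conclusions hold for all distortion measures if and only if no two terminals share a common component. We give finite-blocklength bounds for memoryless data on general alphabets under bounded distortion, and for Gaussian data with arbitrary covariance. The main step perturbs the data by a noise that depends on two of the messages, and shows that good codes whose errors are uncorrelated in pairs have no dependence of higher order.
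\end{abstract}

\begin{IEEEkeywords}
Compress and estimate; Multiterminal source coding; Good rate-distortion codes; Markov lemma; Common information.
\end{IEEEkeywords}

\section{Introduction}
Measurements taken at different locations are usually compressed where they are taken, by devices tuned to reproduce their own input. The question to be answered from the measurements is chosen later, once the compressed files have been collected. This is the multiterminal \emph{compress-and-estimate} (CE) scenario.

The customary way to predict its performance is to replace every compressor by the test channel that attains its rate-distortion (RD) function, and to let these channels act independently. The resulting single-letter quantity is the \emph{RD risk} of Kipnis, Rini and Goldsmith \cite{KRG16,KRG}. For one terminal, \cite{KRG} justifies this prediction for Lipschitz estimators, assuming an absolute continuity property of the code and convergence of its output distribution in relative entropy. That paper closes by asking for weaker assumptions on the code and for a multiterminal theory.

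In this paper we determine when the prediction is correct for \emph{every} family of good codes, that is, codes that approach their individual RD functions.

\subsection*{Random Codebooks vs.\ Arbitrary Good Codes}
When the codebooks are drawn independently at random, the reproductions have the joint type of independent test channel outputs. This is the Markov lemma behind the Berger--Tung scheme \cite{Berger,Tung}. It says nothing about a given family of codes, for example one in which all terminals run the same quantizer.

There are two familiar ways in which particular codes differ from independent random ones. First, terminals that share a common component \cite{GK} can quantize it identically \cite{WKA}. Second, terminals whose data satisfy a group relation can use the same linear or lattice code \cite{KM,KP}. The second mechanism needs no dependence within pairs. If $Y_3=Y_1\oplus Y_2$ with $Y_1,Y_2$ independent fair bits, then the parities of the three blocks are independent in pairs, yet any two determine the third.

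We show that good codes can use only the first mechanism. Once no pair of terminals has a common component, optimality of each code for its own data fixes the Bayes performance of the whole system.

\subsection*{Example: Three Compressed Binary Measurements}
Let $\theta$ be a fair bit, observed at three terminals through independent binary symmetric channels with crossover probability $\alpha$. Each terminal uses a good code at Hamming distortion $D\in(0,1/2)$. Write $p=\alpha\star D\equiv\alpha(1-D)+D(1-\alpha)$. For every $\alpha\in(0,1/2)$, our results show that the minimal bit error rate tends to
\[
3p^2-2p^3 .
\]
This holds for all choices of the three codes. A symbolwise majority vote attains the limit, and a decoder that knows the codebooks cannot improve on it. For $D=0.11$ the limit approaches $0.034$ as $\alpha\to0$. At $\alpha=0$, however, three copies of one deterministic code give the error rate $0.11$.

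\subsection*{Related Works}
For a single terminal, the empirical distribution of a good code is studied in \cite{WO}. Convergence of its posterior to the backward test channel is due to Schieler and Cuff \cite{SC} and to Kostina and Verd\'u \cite{KV}. Applications to estimation include \cite{KRG}, the analysis of random spherical codes in \cite{KR}, and the analysis of compression-based denoisers in \cite{SOW}. The single-letter expression for several noisy observations of one signal was put forward in \cite{KRG16}.

Requiring each encoder to be optimal by itself is the case of no excess marginal rate in the robust distributed source coding problem of Chen and Berger \cite{CB}, who study two Gaussian observations of a Gaussian signal in detail. With identical observations it becomes the multiple description problem of Zhang and Berger \cite{ZB}. The closest result on correlation between encoders is that of Shirani and Pradhan \cite{SP}. They bound the correlation between the outputs of two binary encoders drawn from single-letter random ensembles. Our results concern each individual good code, any number of terminals, and the full posterior.

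Several ingredients of our proofs come from earlier work. Conditioning two messages on a noisy copy of the source is Ozarow's device \cite{Ozarow}. The telescoping sum in Appendix~\ref{app:corr} is the usual tensorization argument for strong data processing \cite{AG}, and the leave-one-out conditioning there resembles that of \cite{WA}. Applying a transportation-cost inequality to a Lipschitz log-density follows Polyanskiy and Wu \cite{PW}. The message-dependent noise of Lemma~\ref{lem:three} appears to be new.

\subsection*{Contributions}
Theorem~\ref{thm:criterion} applies to every memoryless source. It says that good codes jointly have the posterior of independent test channels if and only if one number per pair of terminals, a correlation between their errors, tends to zero.

Theorem~\ref{thm:main} is the main result. If all pairwise maximal correlations are below one, then every family of good codes has this property. Its risk, joint type and joint entropies are then given by single-letter formulas. No condition is imposed on the output distributions of the codes or on the estimators. Proposition~\ref{prop:sharp} shows that the pairwise condition is necessary on finite alphabets.

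Theorem~\ref{thm:gauss} gives the corresponding result for jointly Gaussian vectors, which need not be memoryless or stationary.

\subsection*{Paper Organization}
Section~\ref{sec:problem} sets up the problem. Section~\ref{sec:prelim} collects the inequalities we need and reduces the problem to pairs of terminals. Sections~\ref{sec:memoryless} and \ref{sec:gauss} treat memoryless and Gaussian data, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\subsection*{Notation}
Logarithms are natural, $h$ is the binary entropy function, $D(\cdot\|\cdot)$ is relative entropy, and $\TV$ is total variation distance. Terminals are indexed by $k,l$ and positions in a block by $i$. For a set $S$ of terminals, $M_S=(M_l)_{l\in S}$, and $ST$ abbreviates $S\cup T$. The symbol $\Eb$ denotes expectation averaged over positions:
\[
\Eb\,g(X,Z)\equiv\frac1n\sum_{i=1}^n\E\,g(X_i,Z_i).
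\]
The maximal correlation $r(Y,W)$ is the supremum of the correlation coefficient of square-integrable functions of $Y$ and of $W$.

\section{Problem Formulation}\label{sec:problem}
Let $X=(\theta,Y_1,\dots,Y_L)$ have an arbitrary law $P$ on a standard Borel space $\mathcal X$. Let $X_i=(\theta_i,Y_{1,i},\dots,Y_{L,i})$, $i=1,\dots,n$, be independent copies of $X$. Terminal $l$ observes $Y_l^n$, and $\theta^n$ is the latent signal. Gaussian data with memory are introduced separately in Section~\ref{sec:gauss}.

\subsection{Rate-Distortion Setup}
Terminal $l$ has a compact metric reproduction alphabet $\mathcal Z_l$. Its distortion measure $d_l(y,z)\ge0$ is bounded, measurable, and continuous in $z$. Finite alphabets are a special case. Fix a slope $\lambda_l\in[0,\infty)$ and a test channel $P_{Z_l^*|Y_l}$ minimizing
\begin{equation}\label{eq:lagr}
I(Y_l;Z)+\lambda_l\,\E\,d_l(Y_l,Z).
\end{equation}
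Let $\pi_l$ be the law of $Z_l^*$. The values $R_l=I(Y_l;Z_l^*)$ and $\bar d_l=\E\,d_l(Y_l,Z_l^*)$ form a point on the RD curve of $Y_l$. Define
\[
c_l(y)=\int e^{-\lambda_ld_l(y,z)}\pi_l(dz),\qquad
\nu_l(z)=\E\,\frac{e^{-\lambda_ld_l(Y_l,z)}}{c_l(Y_l)},\qquad
f_l(y,z)=\frac{e^{-\lambda_ld_l(y,z)}}{c_l(y)\nu_l(z)} .
\]

\begin{prop}[Optimality conditions \cite{Csiszar}]\label{prop:csiszar}
We have $\nu_l\le1$, with equality $\pi_l$-almost everywhere. The test channel is $f_l(y,z)\pi_l(dz)$, and $R_l+\lambda_l\bar d_l=-\E\log c_l(Y_l)$.
\end{prop}

For every $z$, the function $f_l(\cdot,z)$ is a probability density with respect to $P_{Y_l}$, and $|\log f_l|\le2\lambda_l\sup d_l$. In the memoryless setting, $C$ and the constants in $O(\cdot)$ depend only on $L$ and $\max_l\lambda_l\sup d_l$. They may change from line to line.

The following assumption is used only where it is mentioned.

\begin{ard}
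For each $l$, the minimizer of \eqref{eq:lagr} is unique up to null sets.
\end{ard}

\subsection{Compression Setup}
Terminal $l$ maps $Y_l^n$, possibly with private randomness, to a message $M_l$ that takes finitely many values. Its reproduction $Z_l^n\in\mathcal Z_l^n$ is a function of $M_l$. The messages are thus conditionally independent given $X^n$. We write $Z_i=(Z_{1,i},\dots,Z_{L,i})$. The \emph{redundancy} of code $l$ is
\[
\delta_l\equiv\frac1nH(M_l)-R_l+\lambda_l\big(\Eb\,d_l(Y_l,Z_l)-\bar d_l\big),
\]
and $\delta\equiv\max_l\delta_l$. A sequence of code families is \emph{good} if $\delta\to0$ as $n\to\infty$. This includes all codes whose rates tend to $R_l$ and whose distortions are at most $\bar d_l+o(1)$.

\subsection{The Rate-Distortion Risk}
Let $Z^*=(Z_1^*,\dots,Z_L^*)$ be obtained from $X$ through independent test channels. For a set $S$ of terminals, put
\[
f_S(x,z)=\frac{\prod_{l\in S}f_l(y_l,z_l)}{\E\prod_{l\in S}f_l(Y_l,z_l)},\qquad
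Q_S(dx|z)=f_S(x,z)P(dx),
\]
with $f_\emptyset=1$. Then $Q_S$ is the posterior of $X$ given $Z_S^*$. It is defined for every $z$, and by dominated convergence it is continuous in $z$ in total variation.

For a measurable loss $\ell(\theta,a)\in[0,1]$, let
\[
\varrho_S(z)=\inf_a\int\ell(\theta,a)\,Q_S(dx|z).
\]
The \emph{Bayes RD risk} and the \emph{minimal CE risk} are
\[
D_S^*\equiv\E\,\varrho_S(Z^*),\qquad
D_S^{\CE}\equiv\inf_{\hat\theta^n(\cdot)}\frac1n\sum_{i=1}^n\E\,\ell\big(\theta_i,\hat\theta_i(M_S)\big).
\]
The last infimum is over all functions of the messages. A symbolwise rule that attains the infimum in $\varrho_S(z)$ for every $z$ is called an \emph{RD estimator}.

We compare the codes with the test channels through the \emph{posterior divergence}
\begin{equation}\label{eq:Delta}
\Delta_S\equiv\frac1n\,\E\,D\Big(P_{X^n|M_S}\,\Big\|\,\bigotimes_{i=1}^nQ_S(\cdot|Z_i)\Big)
=\frac1nI(X^n;M_S)-\Eb\log f_S(X,Z).
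\end{equation}
For one terminal, substituting $f_l$ into \eqref{eq:Delta} and using Proposition~\ref{prop:csiszar} gives a form of the identity in \cite{KV}:
\begin{equation}\label{eq:single}
\delta_l=\Delta_l+\frac1nH(M_l|X^n)+\Eb\log\frac1{\nu_l(Z_l)} .
\end{equation}
All three terms are nonnegative, so $0\le\Delta_l\le\delta_l$. Our task is to bound $\Delta_S$ for $|S|\ge2$.

\section{Transportation, Contraction, and Preliminary Results}\label{sec:prelim}
\subsection{Transportation-Cost Inequality}
\begin{prop}[Marton \cite{Marton}]\label{prop:marton}
Let $\mu$ and $\beta$ be probability measures on $\mathcal X^n$, with $\beta$ a product measure. Let $F$ be a measurable function that changes by at most $1$ when one coordinate is changed. Then
\[
\Big|\int F\,d\mu-\int F\,d\beta\Big|\le\sqrt{nD(\mu\|\beta)/2}.
\]
\end{prop}

Let $g(x,z)$ depend on $z$ only through $z_S$, with $|g|\le1$. Put
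\[
G=\frac1n\sum_{i=1}^n\Big[g(X_i,Z_i)-\int g(x,Z_i)\,Q_S(dx|Z_i)\Big].
\]
Applying Proposition~\ref{prop:marton} to $G$ and to $|G|$, conditionally on $M_S$, gives
\begin{equation}\label{eq:additive}
|\E\,G|\le\sqrt{2\Delta_S},\qquad \E|G|\le\sqrt{2\Delta_S}+n^{-1/2}.
\end{equation}

\subsection{Contraction under Noise}
\begin{prop}\label{prop:contract}
Let $\beta$ be a product measure and $K=\bigotimes_iK_i$ a product of Markov kernels. If $K_i(x,\cdot)\ge tP$ for all $i$ and $x$, then $D(\mu K\|\beta K)\le(1-t)D(\mu\|\beta)$.
\end{prop}
\begin{proof}
The output of $K$ can be generated from the input coordinates in a random set $A$ that contains each $i$ with probability $1-t$. Hence $D(\mu K\|\beta K)\le\E\,D(\mu_A\|\beta_A)$. By the chain rule and convexity,
\[
D(\mu_A\|\beta_A)\le\sum_{i\in A}\E_\mu D(\mu_{X_i|X^{i-1}}\|\beta_i).
\]
The same sum over all $i$ equals $D(\mu\|\beta)$. Now average over $A$.
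\end{proof}

\subsection{Reduction to Pairs of Terminals}
Define $\kappa_S\equiv\Eb[1/f_S(X,Z)]-1$. Since $1/f_S$ has mean one under $Q_S$, \eqref{eq:additive} gives
\begin{equation}\label{eq:kappa}
|\kappa_S|\le C\sqrt{\Delta_S}.
\end{equation}
Let $\tilde X\sim P$ be independent of everything else. The \emph{error correlation} of terminals $k$ and $l$ is
\begin{equation}\label{eq:chi}
\chi_{k,l}\equiv\Eb\left[\Big(\frac{f_k(\tilde Y_k,Z_k)}{f_k(Y_k,Z_k)}-1\Big)\Big(\frac{f_l(\tilde Y_l,Z_l)}{f_l(Y_l,Z_l)}-1\Big)\right]
=\kappa_{\{k,l\}}-\kappa_k-\kappa_l .
\end{equation}
For two good codes that describe the same fair bits under Hamming distortion, it is asymptotically a positive multiple of the covariance of their error indicators.

\begin{lem}[Two terminals]\label{lem:two}
For $k\ne l$ and $0<t\le1$,
\[
\Delta_{\{k,l\}}\le\frac{\Delta_k+\Delta_l}{t}+\chi_{k,l}+Ct .
\]
\end{lem}

The next lemma is the main step. In contrast with Lemma~\ref{lem:two}, its bound contains no new correlation term.

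\begin{lem}[Three groups]\label{lem:three}
Let $S,T,U$ be disjoint sets of terminals. If $\Delta_S,\Delta_T,\Delta_U,\Delta_{ST},\Delta_{SU}$ and $\Delta_{TU}$ are all at most $\varepsilon$, then
\[
\Delta_{STU}\le C(\varepsilon^{1/4}+\varepsilon).
\]
\end{lem}

The proofs are in Appendices~\ref{app:two} and \ref{app:three}. Both add a little noise to the data. By Proposition~\ref{prop:contract}, the noise removes a fixed fraction of the posterior divergence, while an information inequality limits how much it can remove. For Lemma~\ref{lem:three} we choose the noise so that this limit involves only two groups at a time.

\begin{thm}\label{thm:criterion}
Let $\delta\le1$ and $\chi=\max\{0,\max_{k\ne l}\chi_{k,l}\}$. For every $P$, every $n$, and every $S$ with $|S|\ge2$,
\[
\Delta_S\le C\big(\sqrt\delta+\chi\big)^{4^{2-|S|}} .
\]
Consequently, for good codes, $\Delta_S\to0$ for all $S$ if and only if $\chi_{k,l}\to0$ for all $k\ne l$.
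\end{thm}
\begin{proof}
For $|S|=2$, use $\Delta_l\le\delta$ and take $t=\sqrt\delta$ in Lemma~\ref{lem:two}, or $t\to0$ if $\delta=0$. For larger $S$, split it into three nonempty groups and apply Lemma~\ref{lem:three} inductively. The term $\varepsilon$ is absorbed by $\varepsilon^{1/4}$ because $\sqrt\delta+\chi\le C$. The ``only if'' part follows from \eqref{eq:kappa} and \eqref{eq:chi}.
\end{proof}

\section{Memoryless Setting}\label{sec:memoryless}
The error correlation is controlled by a property of the source alone. The proof is in Appendix~\ref{app:corr}.

\begin{lem}\label{lem:corr}
If $r(Y_k,Y_l)\le r<1$, then $|\chi_{k,l}|\le C\sqrt{\Delta_k/(1-r^2)}$.
\end{lem}

Together with Theorem~\ref{thm:criterion}, this leads to the main result, proved in Appendix~\ref{app:main}.

\begin{thm}\label{thm:main}
Suppose that $r(Y_k,Y_l)\le r<1$ for all $k\ne l$.
\begin{itemize}
\item[(i)] For every $n$, every family of codes with $\delta\le1$, and every $S$ with $|S|\ge2$,
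\[
\Delta_S\le C\Big(\frac{\delta}{1-r^2}\Big)^{2^{3-2|S|}} .
\]
The risk of an RD estimator applied to $Z_1,\dots,Z_n$ is at most $D_S^{\CE}+\sqrt{2\Delta_S}$.
\end{itemize}
If Assumption A-RD also holds, then every sequence of good codes satisfies the following.
\begin{itemize}
\item[(ii)] \textnormal{(Markov lemma.)} For every bounded measurable $g(x,z)$ that is continuous in $z$,
\[
\frac1n\sum_{i=1}^ng(X_i,Z_i)\to\E\,g(X,Z^*)\quad\text{in probability.}
\]
\item[(iii)] \textnormal{(Risk.)} For every $S$ and every loss, $D_S^{\CE}\to D_S^*$.
\item[(iv)] \textnormal{(Entropy.)} For every $S$, $\frac1nH(M_S)\to I(Y_S;Z_S^*)$.
\end{itemize}
\end{thm}

On finite alphabets, $r(Y_k,Y_l)=1$ if and only if the two variables have a \emph{common component}, meaning a nonconstant variable that is almost surely a function of each \cite{GK,Wit}. In that case the theorem fails.

\begin{prop}\label{prop:sharp}
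Suppose that the $Y_l$ take finitely many values and that $Y_1,Y_2$ have a common component. Then there are distortion measures satisfying Assumption A-RD, good codes, a signal and a loss for which (ii), (iii) and (iv) all fail.
\end{prop}
\begin{proof}
Let $\theta$ be a nonconstant binary function of the common component. Give terminals $1$ and $2$ the Hamming distortion with respect to $\theta$, at a level $0<D<\min_b\Pr[\theta=b]$. Give all other terminals one-letter reproduction alphabets. By Proposition~\ref{prop:csiszar}, a minimizer of \eqref{eq:lagr} depends on $Y_l$ only through $\theta$. It is therefore the unique Bernoulli test channel.

Let terminals $1$ and $2$ apply the same deterministic good code to $\theta^n$. Then $Z_1^n=Z_2^n$, whereas $\Pr[Z_1^*\ne Z_2^*]>0$, so (ii) fails. By Theorem~\ref{thm:main} for one terminal, $H(M_1,M_2)/n\to I(\theta;Z_1^*)$. Likewise, the minimal risk under squared loss tends to $\E\Var(\theta|Z_1^*)$. The first limit is strictly smaller than $I(\theta;Z_1^*,Z_2^*)$, and the second is strictly larger than $\E\Var(\theta|Z_1^*,Z_2^*)$.
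\end{proof}

\subsection{Discussion}
\emph{Robust distributed source coding.} Suppose that each set $S$ of messages has its own decoder, and that each encoder must operate at its point $(R_l,\bar d_l)$. Under the hypotheses of Theorem~\ref{thm:main}, the achievable risks are exactly the tuples that are at least $(D_S^*)_S$ coordinatewise. One family of codes attains all these values at once. If the individual decoders are to estimate $\theta$, as in \cite{CB}, take $d_l(y,z)=\E[\ell(\theta,z)|Y_l=y]$.

\emph{Berger--Tung coding with arbitrary quantizers.} Apply Slepian--Wolf coding \cite{SW} to many independent blocks of messages. By (iv),
\[
\frac1nH(M_S|M_{S^c})\to I(Y_S;Z_S^*|Z_{S^c}^*).
\]
Hence any good quantizers, followed by lossless distributed coding of their indices, attain the Berger--Tung rates and distortions of their test channels. No choice of good quantizers does better in this architecture. This is consistent with the gains in \cite{KM,KP}, where the decoder does not recover the individual indices.

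\emph{Uniqueness.} If \eqref{eq:lagr} has several minimizers, a terminal can time-share between them. The risk may then depend on how the schedules of different terminals are aligned. Part (i) still applies, so an RD estimator remains asymptotically optimal.

\subsection{Example: Two Bits and Their Sum}
Let $Y_1,Y_2$ be independent fair bits and $Y_3=Y_1\oplus Y_2$. Each is compressed at Hamming distortion $D\in(0,1/2)$. Here $r=0$, although each observation is a function of the other two. By Theorem~\ref{thm:main}, the three error patterns of any good codes have the joint type of independent Bernoulli$(D)$ variables, and
\begin{equation}\label{eq:parity}
\frac1nH(M_1,M_2,M_3)\to2\log2+h(D\star D\star D)-3h(D).
\end{equation}

Suppose that all three terminals use one good linear code and quantize by subtracting a fixed coset leader. The carry $V^n=Z_1^n\oplus Z_2^n\oplus Z_3^n$ is then a function of the syndromes of $Y_1^n$ and $Y_2^n$. These syndromes are independent of $(Z_1^n,Z_2^n)$, which is uniform on pairs of codewords. Subtracting $2(\log2-h(D))$ from \eqref{eq:parity} shows that, for every good linear quantizer,
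\[
\frac1nH(V^n)\to h(D\star D\star D)-h(D).
\]

\section{Quadratic Gaussian Setting}\label{sec:gauss}
In this section a single vector represents a whole block. Let $X\sim\mathcal N(0,I_N)$, $\theta=A_0X$, and $Y_l=A_lX$. This describes any centered jointly Gaussian model, including models with memory or singular covariance. All quantities are normalized by $N$.

Terminal $l$ uses squared error with water level $\eta_l>0$. Its message $M_l$ and reproduction $Z_l$ are as in Section~\ref{sec:problem}. Let $\sigma_{l,j}$ be the singular values of $A_l$. By reverse waterfilling, the minimum of $I(Y_l;Z)+\E\|Y_l-Z\|^2/(2\eta_l)$ is
\[
\Phi_l=\sum_j\Big[\frac12\log^+\frac{\sigma_{l,j}^2}{\eta_l}+\frac{\min\{\sigma_{l,j}^2,\eta_l\}}{2\eta_l}\Big].
\]
The redundancies are
\[
\delta_l=\frac1N\Big[H(M_l)+\frac{\E\|Y_l-Z_l\|^2}{2\eta_l}-\Phi_l\Big],\qquad\delta=\max_l\delta_l .
\]
With $[\cdot]^+$ denoting the positive part of a symmetric matrix, set
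\[
\Lambda_l=\big[A_l^\top A_l/\eta_l-I\big]^+,\qquad b_l=A_l^\top Z_l/\eta_l .
\]
Let $\Lambda_S$ and $b_S$ be their sums over $l\in S$, and let $\Sigma_S=(I+\Lambda_S)^{-1}$. Independent test channels give the posterior and the Bayes RD risk
\[
Q_S=\mathcal N(\Sigma_Sb_S,\Sigma_S),\qquad D_S^*=\frac1N\tr(A_0\Sigma_SA_0^\top).
\]
Put $\Delta_S=N^{-1}\E\,D(P_{X|M_S}\|Q_S)$. The following theorem is proved in Appendix~\ref{app:gauss}.

\begin{thm}\label{thm:gauss}
Suppose that $\|A_l\|^2/\eta_l\le\gamma$ for all $l\ge1$, and that all canonical correlations between $Y_k$ and $Y_l$, $k\ne l$, are at most $r<1$. There is a constant $C=C(L,\gamma)$ such that all codes with $\delta\le1$ satisfy
\[
\Delta_S\le C\Big(\sqrt\delta+\frac{\delta}{1-r}\Big).
\]
Let $e$ be the normalized mean-squared error of either $\E[\theta|M_S]$ or the linear estimator $A_0\Sigma_Sb_S$. Then
\[
\big|\sqrt e-\sqrt{D_S^*}\big|\le\|A_0\|\sqrt{2\Delta_S},
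\]
and
\[
\Big|\frac1NH(M_S)-\frac1{2N}\log\det(I+\Lambda_S)\Big|\le C\big(\sqrt{\Delta_S}+\Delta_S+\delta\big).
\]
\end{thm}

\subsection{Discussion}
The bounds do not depend on $N$. Suppose that $\gamma$ and $\|A_0\|$ stay bounded and $r$ stays away from one. Then a linear estimator that ignores the codebooks is asymptotically optimal for all good codes. Some condition on $r$ is needed, as is seen from two terminals with the same data and the same code.

\subsection{Example: Two Gaussian Sources and Their Sum}
Let $Y_1,Y_2$ be independent white sources of unit variance, and let $Y_3=Y_1+Y_2$. All three are compressed at distortion $\eta<1$. In the direction of the sum, $I+\Lambda_{\{1,2,3\}}$ has the eigenvalue $3/\eta-1$. The minimal error per symbol in estimating $Y_3$ from the three messages therefore tends to $2\eta/(3-\eta)$. This is so for all good codes, including those built on a common lattice.

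\section{Conclusions}\label{sec:concl}
We showed that individually optimal compressors act as independent test channels when all pairwise maximal correlations are below one. On finite alphabets, this is exactly the condition under which the RD risk is valid for all distortion measures and all good codes. The underlying fact is that any departure of good codes from the test channel posterior is already visible in the error correlation of some pair.

Three questions remain open. We have not determined the range of risks for given distortion measures when a common component is present. The exponents in our finite-blocklength bounds are unlikely to be optimal. Outside the Gaussian case, our proofs require memoryless data, bounded distortion and finite slope.

\appendices

\section{Proof of Lemma~\ref{lem:two}}\label{app:two}
Obtain $X'^n$ from $X^n$ by replacing each letter, independently with probability $t$, by a fresh sample from $P$. Then $X'^n\sim P^n$. This noise maps $Q_S(\cdot|z)$ to the measure with density $f_S'=(1-t)f_S+t$. Define the posterior divergence after the noise by
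\[
\Delta_S'=\frac1nI(X'^n;M_S)-\Eb\log f_S'(X',Z).
\]
By Proposition~\ref{prop:contract}, $0\le\Delta_S'\le(1-t)\Delta_S$.

We have $\log f_S'=\log f_S+t(1/f_S-1)+O(t^2)$, and $X_i'\ne X_i$ with probability at most $t$. Hence
\[
\Eb\log f_S'(X',Z)=\Eb\log f_S(X,Z)-t\,u_S+t\kappa_S+O(t^2),
\qquad u_S\equiv\Eb\log\frac{f_S(X,Z)}{f_S(\tilde X,Z)} .
\]
Since $M_S-X^n-X'^n$ is a Markov chain, \eqref{eq:Delta} now gives
\begin{equation}\label{eq:loss}
\frac1nI(X^n;M_S|X'^n)=\Delta_S-\Delta_S'+t\,u_S-t\kappa_S+O(t^2).
\end{equation}

The messages are conditionally independent given $(X^n,X'^n)$, so
\[
I(X^n;M_k,M_l|X'^n)\le I(X^n;M_k|X'^n)+I(X^n;M_l|X'^n).
\]
Insert \eqref{eq:loss} into this inequality. The normalizing constant of $f_S$ cancels in $u_S$, so $u_{\{k,l\}}=u_k+u_l$. We obtain
\[
t\Delta_{\{k,l\}}\le\Delta_{\{k,l\}}-\Delta'_{\{k,l\}}\le\Delta_k+\Delta_l+t\chi_{k,l}+Ct^2 .
\]
Dividing by $t$ completes the proof.\hfill$\square$

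\section{Proof of Lemma~\ref{lem:three}}\label{app:three}
We may assume $\varepsilon>0$. We omit the argument $z$, which at position $i$ is always $Z_i$. For disjoint sets of terminals, the density of the union is the product of the densities, times a factor that depends only on $z$.

\emph{Step 1: the noise.} Define
\[
w(x,x')=\frac{f_S(x')}{f_S(x)}+\frac{f_T(x')}{f_T(x)} .
\]
There are constants with $0<w_0\le w\le w_1$. For $0<t\le1/w_1$, let
\[
K(x,dx')=t\,w(x,x')P(dx')+\Big(1-t\int w(x,\cdot)\,dP\Big)\mathbf 1_{\{x\in dx'\}} .
\]
The function
\[
f_S(x)f_T(x)w(x,x')=f_S(x')f_T(x)+f_S(x)f_T(x')
\]
is symmetric in $(x,x')$. Therefore $K$ is reversible with respect to $Q_{ST}$, and in particular $Q_{ST}K=Q_{ST}$.

Obtain $X'^n$ by applying $K$ independently at each position. These kernels are determined by $M_{ST}$. Let $f'_{STU}$ be the density of $Q_{STU}K$ with respect to $P$. For $B\in\{ST,STU\}$, let
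\[
\Delta_B'=\frac1n\E\,D\Big(P_{X'^n|M_B}\,\Big\|\,\bigotimes_iQ_B(\cdot|Z_i)K\Big).
\]
Since $K(x,\cdot)\ge tw_0P$, Proposition~\ref{prop:contract} gives
\begin{equation}\label{eq:contr3}
0\le\Delta_B'\le(1-tw_0)\Delta_B .
\end{equation}
We will first evaluate and then bound
\[
\Gamma\equiv\frac1n\big[I(X^n;M_U|M_{ST})-I(X'^n;M_U|M_{ST})\big].
\]

\emph{Step 2: evaluation of $\Gamma$.} By the definitions of the divergences,
\begin{align*}
\frac1nI(X^n;M_U|M_{ST})&=\Delta_{STU}-\Delta_{ST}+\Eb\log\frac{f_{STU}}{f_{ST}}(X),\\
\frac1nI(X'^n;M_U|M_{ST})&=\Delta'_{STU}-\Delta'_{ST}+\Eb\log\frac{f'_{STU}}{f_{ST}}(X').
\end{align*}
Write $f_{STU}/f_{ST}=a\,f_U$, where $a$ depends only on $z$. Reversibility gives $f'_{STU}/f_{ST}=a\,Kf_U$. Moreover,
\begin{align*}
\frac{Kf_U}{f_U}(x)&=1+t\int w(x,x')\Big(\frac{f_U(x')}{f_U(x)}-1\Big)P(dx')\\
&=1+t\Big(\frac1{f_{SU}}+\frac1{f_{TU}}-\frac1{f_S}-\frac1{f_T}\Big)(x).
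\end{align*}
No term here involves all three groups, which is the reason for our choice of $w$. The left side is bounded away from zero, and $X_i'\ne X_i$ with probability at most $tw_1$. Expanding the logarithm therefore yields
\begin{equation}\label{eq:Gexact}
\begin{split}
\Gamma={}&(\Delta_{STU}-\Delta'_{STU})-(\Delta_{ST}-\Delta'_{ST})+\Eb\log\frac{f_U(X)}{f_U(X')}\\
&-t(\kappa_{SU}+\kappa_{TU}-\kappa_S-\kappa_T)+O(t^2).
\end{split}
\end{equation}

\emph{Step 3: an upper bound on $\Gamma$.} By the chain rule and the conditional independence of $M_U$ and $M_{ST}$ given $X^n$,
\begin{equation}\label{eq:Gchain}
n\Gamma=I(X^n,M_{ST};M_U)-I(X'^n,M_{ST};M_U)\le I(X^n;M_U)-I(X'^n;M_U).
\end{equation}
Let $z_i(m)$ denote the reproductions of the group $U$ when $M_U=m$. Define
\[
q(m,x^n)=\Pr[M_U=m]\prod_{i=1}^nf_U\big(x_i,z_i(m)\big),\qquad q(x^n)=\sum_mq(m,x^n).
\]
The ratio $q(m,x^n)/q(x^n)$ is a probability distribution in $m$. Its relative entropy from the true posterior of $M_U$ given $X'^n$ is nonnegative, so
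\begin{equation}\label{eq:variational}
I(X'^n;M_U)\ge n\,\Eb\log f_U(X')-\E\log q(X'^n).
\end{equation}

Since $\E\,q(X^n)=1$, Jensen's inequality gives $\E\log q(X^n)\le0$. Changing one coordinate changes $\log q$ by at most $C$, because $\log f_U$ is bounded. Given $M_{ST}$, compare the laws of $X^n$ and of $X'^n$ with the same product measure $\bigotimes_iQ_{ST}(\cdot|Z_i)$. By \eqref{eq:contr3}, both relative entropies have mean at most $n\varepsilon$. Two applications of Proposition~\ref{prop:marton} give
\[
\E\log q(X'^n)\le\E\log q(X^n)+Cn\sqrt\varepsilon\le Cn\sqrt\varepsilon .
\]
Combining this with \eqref{eq:Delta}, \eqref{eq:Gchain} and \eqref{eq:variational}, we get
\begin{equation}\label{eq:Gupper}
\Gamma\le\Delta_U+\Eb\log\frac{f_U(X)}{f_U(X')}+C\sqrt\varepsilon .
\end{equation}

\emph{Step 4: conclusion.} The logarithmic terms in \eqref{eq:Gexact} and \eqref{eq:Gupper} are the same. By \eqref{eq:kappa}, each $\kappa$ in \eqref{eq:Gexact} is $O(\sqrt\varepsilon)$. Using \eqref{eq:contr3},
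\[
tw_0\Delta_{STU}\le\Delta_{STU}-\Delta'_{STU}\le2\varepsilon+C\sqrt\varepsilon+Ct^2 .
\]
The choice $t=\min\{1,\varepsilon^{1/4}\}/w_1$ proves the lemma.\hfill$\square$

\section{Proof of Lemma~\ref{lem:corr}}\label{app:corr}
Write $Y=Y_k$, $W=Y_l$, $M=M_k$ and $f=f_k$. Let $V$ be the channel from $Y$ to $W$, and let $\beta_z(dy)=f(y,z)P_Y(dy)$.

\emph{Step 1: a single-letter inequality.} We claim that, for $\beta=\beta_z$ and every $\mu$ with $D(\mu\|\beta)<\infty$,
\begin{equation}\label{eq:gap}
D(\mu\|\beta)-D(\mu V\|\beta V)\ge C^{-1}(1-r^2)\TV(\mu,\beta)^2 .
\end{equation}
Let $g=d\mu/d\beta$. For a nonnegative variable $G$ with mean one, Jensen's inequality gives
\[
\E\,G\log G\ge-2\log\E\sqrt G\ge1-(\E\sqrt G)^2=\Var\sqrt G .
\]
Apply this conditionally on $W$, under the joint law $\beta\times V$, to $G=g(Y)/\E[g(Y)|W]$. Multiply by $\E[g(Y)|W]$ and average. This shows that the left side of \eqref{eq:gap} is at least
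\[
\E_\beta\Var_\beta\big(\sqrt g\,|\,W\big)=\inf_\psi\E_\beta\big(\sqrt{g(Y)}-\psi(W)\big)^2 .
\]
The density of $\beta\times V$ with respect to $P_{YW}$ is $f(y,z)$. The last expression is therefore at least
\[
(\inf f)(1-r^2)\Var_P\sqrt g\ \ge\ \frac{\inf f}{\sup f}\,(1-r^2)\Var_\beta\sqrt g .
\]
Finally, $\Var_\beta\sqrt g=1-(\E_\beta\sqrt g)^2\ge\TV(\mu,\beta)^2$ by the Cauchy--Schwarz inequality. This proves \eqref{eq:gap}.

\emph{Step 2: telescoping.} Put $\beta_i=\beta_{Z_{k,i}}$ and
\[
J_i=\E\,D\Big(P_{Y^i,W_{i+1}^n|M}\,\Big\|\,\bigotimes_{j\le i}\beta_j\otimes\bigotimes_{j>i}\beta_jV\Big).
\]
Then $J_0\ge0$ and $J_n=n\Delta_k$. Let $\Omega_i=(Y^{i-1},(W_j)_{j\ne i})$, and let $\mu_i$ be the law of $Y_i$ given $(M,\Omega_i)$. Since $W^{i-1}$ is generated from $Y^{i-1}$ by independent channel uses, $\mu_i$ is also the law of $Y_i$ given $(M,Y^{i-1},W_{i+1}^n)$. The chain rule gives
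\[
J_i-J_{i-1}=\E\big[D(\mu_i\|\beta_i)-D(\mu_iV\|\beta_iV)\big].
\]
Summing over $i$ and using \eqref{eq:gap} and Jensen's inequality,
\begin{equation}\label{eq:cavity}
\frac1n\sum_{i=1}^n\E\,\TV(\mu_i,\beta_i)\le C\sqrt{\Delta_k/(1-r^2)} .
\end{equation}

\emph{Step 3: the error correlation.} Fix $i$. Let $\mu_{m,\omega}(y)$ be the density of $\mu_i$ with respect to $P_Y$ when $(M,\Omega_i)=(m,\omega)$. Let $f_m(y)=f(y,z_{k,i}(m))$. As $Y_i$ is independent of $\Omega_i$, Bayes' rule gives
\[
\Pr[M=m|Y_i=y,\Omega_i=\omega]=\Pr[m|\omega]\,\mu_{m,\omega}(y).
\]
In particular, $\sum_m\Pr[m|\omega]\mu_{m,\omega}(y)=1$ almost everywhere. Thus
\begin{align*}
G_i(y,\tilde y,\omega)&\equiv\E\Big[\frac{f_M(\tilde y)}{f_M(y)}-1\,\Big|\,Y_i=y,\Omega_i=\omega\Big]\\
&=\sum_m\Pr[m|\omega]\Big[\big(\mu_{m,\omega}(y)-f_m(y)\big)\frac{f_m(\tilde y)}{f_m(y)}+f_m(\tilde y)-\mu_{m,\omega}(\tilde y)\Big].
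\end{align*}
The variables $Y_i,\tilde Y,\Omega_i$ are independent, so
\[
\E|G_i(Y_i,\tilde Y,\Omega_i)|\le C\,\E\,\TV(\mu_i,\beta_i).
\]

Given $(Y_i,\Omega_i)$, the message $M$ is independent of $(W_i,M_l,\tilde X)$. The first factor in \eqref{eq:chi} may therefore be replaced by $G_i(Y_i,\tilde Y,\Omega_i)$. The second factor is bounded, and \eqref{eq:cavity} completes the proof.\hfill$\square$

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
\emph{Part (i).} The bound on $\Delta_S$ follows from Theorem~\ref{thm:criterion}, Lemma~\ref{lem:corr} and $\Delta_k\le\delta$.

Given $M_S$, any estimate $\hat\theta^n$ is a fixed sequence. The sum $\sum_i\ell(\theta_i,\hat\theta_i)$ then changes by at most $1$ when one $X_i$ changes. By Proposition~\ref{prop:marton}, the risk of the estimator is within $\sqrt{\Delta_S/2}$ of
\[
\frac1n\sum_{i=1}^n\E\int\ell(\theta,\hat\theta_i)\,Q_S(dx|Z_i).
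\]
The infimum of this expression is $\Eb\,\varrho_S(Z)$, and an RD estimator attains it. This proves the second claim, and also
\begin{equation}\label{eq:risk}
\big|D_S^{\CE}-\Eb\,\varrho_S(Z)\big|\le\sqrt{\Delta_S/2}.
\end{equation}

\emph{Part (ii).} For good codes, $\Delta_S\to0$ for all $S$, by (i) and \eqref{eq:single}. Let $\hat\pi_n$ be the empirical measure of $Z_1,\dots,Z_n$. It is a random element of a compact metric space. Let $\hat\pi$ be any subsequential limit in distribution. We show that $\hat\pi$ is almost surely the law of $Z^*$.

Take a set $S$, possibly empty, and $l\notin S$. Let $E$ belong to a countable algebra generating the $\sigma$-algebra of $\mathcal X$. Let $\psi(z_S)$ belong to a countable dense set of continuous functions. Apply \eqref{eq:additive} to $\mathbf 1_E(x)\psi(z_S)$, once with $S$ and once with $S\cup\{l\}$. The posteriors are continuous in $z$, so we may pass to the limit. Almost surely, for all such $S,l,E,\psi$,
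\begin{equation}\label{eq:consistent}
\int\psi(z_S)\big[Q_{S\cup\{l\}}(E|z)-Q_S(E|z)\big]\hat\pi(dz)=0 .
\end{equation}
The function $\log(1/\nu_l)$ is continuous and nonnegative. By \eqref{eq:single}, $\hat\pi$ is therefore almost surely supported where $\nu_l(z_l)=1$ for all $l$. Fix a realization with these properties.

Let $\hat\pi(dv|u)$ be the conditional law of $z_l$ given $z_S=u$. Write
\[
f_{S\cup\{l\}}(x,u,v)=\frac{f_S(x,u)f_l(y_l,v)}{a(u,v)},\qquad
a(u,v)=\int f_l(y_l,v)\,Q_S(dx|u).
\]
By \eqref{eq:consistent}, for almost every $u$ the measure $q_u(dv)=\hat\pi(dv|u)/a(u,v)$ satisfies
\[
\int f_l(y,v)\,q_u(dv)=1\quad\text{for almost every }y .
\]
Hence $f_l(y,v)q_u(dv)$ is a channel whose output law is $q_u$. Since $\nu_l=1$ almost everywhere under $q_u$, the value of \eqref{eq:lagr} for this channel is
\[
\E[\log f_l+\lambda_ld_l]=-\E\log c_l(Y_l),
\]
which is the minimum. Assumption A-RD forces $q_u=\pi_l$. Thus $\hat\pi(dv|u)=a(u,v)\pi_l(dv)$, and this is the law of $Z_l^*$ given $Z_S^*=u$. Taking $S=\{1,\dots,l-1\}$ for $l=1,\dots,L$ shows that $\hat\pi=P_{Z^*}$.

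It follows that $\hat\pi_n\to P_{Z^*}$ weakly, in probability. For $g$ as in (ii), the function $z\mapsto\int g(x,z)Q_{\{1,\dots,L\}}(dx|z)$ is continuous. One more application of \eqref{eq:additive} gives (ii).

\emph{Part (iii).} The function $\varrho_S$ is continuous, because $Q_S(\cdot|z)$ is continuous in total variation. Combine (ii) with \eqref{eq:risk}.

\emph{Part (iv).} By \eqref{eq:Delta},
\[
\frac1nH(M_S)=\Delta_S+\Eb\log f_S(X,Z)+\frac1nH(M_S|X^n).
\]
The last term is at most $L\delta$ by \eqref{eq:single}. By (ii), the middle term tends to $\E\log f_S(X,Z^*)=I(Y_S;Z_S^*)$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:gauss}}\label{app:gauss}
Here constants depend only on $L$ and $\gamma$. For $\rho=e^{-t}$ and $s=1-\rho^2$, let
\[
X'=\rho X+\sqrt s\,G,\qquad T_\rho g(x)=\E\,g(\rho x+\sqrt s\,G),
\]
where $G\sim\mathcal N(0,I)$ is independent of everything else. Write $\mu_t$ for the image of a law $\mu$ under this noise.

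We use three standard facts. Let $Q$ be Gaussian with covariance $0\prec\Sigma\preceq I$, and let $\mu$ have a bounded density with respect to $\mathcal N(0,I)$. Then
\begin{gather}
W_2^2(\mu,Q)\le2D(\mu\|Q),\label{eq:T2}\\
D(\mu_t\|Q_t)\le(1-s)D(\mu\|Q),\label{eq:gross}\\
-\frac{d}{dt}D(\mu_t\|Q_t)=\int\Big\|\nabla\log\frac{d\mu_t}{dQ_t}\Big\|^2d\mu_t\qquad(t>0).\label{eq:debruijn}
\end{gather}
The first is Talagrand's inequality for the Euclidean Wasserstein distance \cite{Talagrand}. The third is de Bruijn's identity for relative entropy; see \cite{Verdu}. For the second, add the noise in two stages, with covariances $s\Sigma$ and $s(I-\Sigma)$. Up to a translation, the first stage is the Ornstein--Uhlenbeck evolution of $Q$, which contracts relative entropy by $\rho^2$ \cite{Gross}. The second stage does not increase it.

\emph{Step 1: one terminal.} Let $f_S=dQ_S/d\mathcal N(0,I)$, so that
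\[
f_S(x)\propto\exp\big(b_S^\top x-\tfrac12x^\top\Lambda_Sx\big).
\]
In singular vector coordinates for $A_l$, with $y=\sigma x$, one coordinate contributes the following to $\log f_l$:
\[
\begin{cases}
\dfrac12\log\dfrac{\sigma^2}{\eta_l}+\dfrac{x^2}2-\dfrac{(y-z)^2}{2\eta_l},&\sigma^2>\eta_l,\\[2ex]
\dfrac{yz}{\eta_l}-\dfrac{\sigma^2z^2}{2\eta_l^2}\ \ge\ \dfrac{y^2-(y-z)^2}{2\eta_l},&\sigma^2\le\eta_l .
\end{cases}
\]
Hence $\E\log f_l\ge\Phi_l-\E\|Y_l-Z_l\|^2/(2\eta_l)$, and
\begin{equation}\label{eq:gsingle}
\Delta_l+\frac1NH(M_l|X)\le\delta_l .
\end{equation}
Also $\Phi_l\le\gamma N/2$, so $\E\|Y_l-Z_l\|^2\le C\eta_lN$. Consequently $\xi_l\equiv b_l-\Lambda_lX$ satisfies $\E\|\xi_l\|^2\le CN$.

\emph{Step 2: reduction to pairs.} Let $\Delta_S'$ be the posterior divergence after the noise. The image of $Q_S$ has density $T_\rho f_S$, so
\[
I(X;M_S|X')=N(\Delta_S-\Delta_S')+\E\log f_S(X)-\E\log T_\rho f_S(X').
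\]
As in Appendix~\ref{app:two}, the left side is at most $\sum_{l\in S}I(X;M_l|X')$. Using \eqref{eq:gross}, we obtain
\begin{equation}\label{eq:gred}
sN\Delta_S\le N\sum_{l\in S}\Delta_l+\E\,\Psi,\qquad
\Psi\equiv\log T_\rho\Big(\prod_{l\in S}f_l\Big)(X')-\sum_{l\in S}\log T_\rho f_l(X').
\end{equation}

For $f(x)\propto\exp(b^\top x-\frac12x^\top\Lambda x)$ and $\zeta=b-\rho\Lambda x$, a Gaussian integral gives
\begin{equation}\label{eq:gint}
T_\rho f(x)=f(\rho x)\det(I+s\Lambda)^{-1/2}\exp\Big(\frac s2\,\zeta^\top(I+s\Lambda)^{-1}\zeta\Big).
\end{equation}
Put $\zeta_l=b_l-\rho\Lambda_lX'$. We have $u-u^2/2\le\log(1+u)\le u$ for $u\ge0$, and $I-s\Lambda\preceq(I+s\Lambda)^{-1}\preceq I$. Therefore
\[
\Psi\le\frac{s^2}4\tr\Lambda_S^2+s\sum_{k<l}\langle\zeta_k,\zeta_l\rangle+\frac{s^2\gamma}2\sum_l\|\zeta_l\|^2,
\]
where the sums run over $S$. Now $\zeta_l=\xi_l+s\Lambda_lX-\rho\sqrt s\,\Lambda_lG$, and $G$ is centered and independent of the other terms. Hence $\E\|\zeta_l\|^2\le CN$ and
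\[
\E\langle\zeta_k,\zeta_l\rangle\le\E\langle\xi_k,\xi_l\rangle+CsN .
\]
Substituting into \eqref{eq:gred} gives
\begin{equation}\label{eq:gpairs}
\Delta_S\le\frac{L\delta}s+\frac1N\sum_{k<l}\E\langle\xi_k,\xi_l\rangle+Cs .
\end{equation}

\emph{Step 3: the pair terms.} Let $F_l=\E[\xi_l|X]$, which is a function of $Y_l$. By conditional independence, $\E\langle\xi_k,\xi_l\rangle=\E\langle F_k,F_l\rangle$. Expand $F_l=\sum_{j\ge0}F_{l,j}$ by Hermite degree. Different degrees are orthogonal. The orthogonal projections onto the row spaces of $A_k$ and $A_l$ have a product of norm at most $r$. Their $j$-th tensor powers thus have a product of norm at most $r^j$. With $L^2$ norms,
\begin{equation}\label{eq:hermite}
|\E\langle F_k,F_l\rangle|\le\sum_jr^j\|F_{k,j}\|_2\|F_{l,j}\|_2\le\|T_{\sqrt r}F_k\|_2\,\|T_{\sqrt r}F_l\|_2 .
\end{equation}

Let $p_t(\cdot|m)$ be the density of $X'$ given $M_l=m$, with respect to $\mathcal N(0,I)$. Since $\sum_m\Pr[M_l=m]\,p_t(\cdot|m)=1$, we have
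\[
\E[\nabla\log p_t(X'|M_l)\,|\,X']=0 .
\]
Differentiating \eqref{eq:gint} gives $\nabla\log T_\rho f_l(X')=\rho(I+s\Lambda_l)^{-1}\zeta_l$. Also $\E[\zeta_l|X']=\E[\xi_l|X']=T_\rho F_l(X')$. By Jensen's inequality conditionally on $X'$,
\[
\E\big\|\nabla\log p_t(X'|M_l)-\nabla\log T_\rho f_l(X')\big\|^2\ge\frac{\rho^2}{(1+\gamma)^2}\|T_\rho F_l\|_2^2 .
\]
Integrate \eqref{eq:debruijn} over the times at which $\rho^2\ge r$. The norm $\|T_\rho F_l\|_2$ is nondecreasing in $\rho$, so
\[
N\Delta_l\ge\frac{1-r}{2(1+\gamma)^2}\|T_{\sqrt r}F_l\|_2^2 .
\]
By \eqref{eq:gsingle} and \eqref{eq:hermite}, $|\E\langle\xi_k,\xi_l\rangle|\le CN\delta/(1-r)$. Letting $s\to\sqrt\delta$ in \eqref{eq:gpairs} proves the bound on $\Delta_S$.

\emph{Step 4: risk and entropy.} By \eqref{eq:T2}, we can couple $X$ with a vector $\bar X$ that has law $Q_S$ given $M_S$ and satisfies $\E\|X-\bar X\|^2\le2N\Delta_S$. For any estimator, the normalized root mean-squared errors in estimating $A_0X$ and $A_0\bar X$ differ by at most $\|A_0\|\sqrt{2\Delta_S}$. For $A_0\bar X$, the minimal normalized mean-squared error is $D_S^*$, attained by $A_0\Sigma_Sb_S$. This proves the risk bound.

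Finally, $H(M_S)=H(M_S|X)+N\Delta_S+\E\log f_S(X)$, and
\[
\E\log f_S(X)=\frac12\log\det(I+\Lambda_S)+\frac N2-\frac12\E\big\|\Sigma_S^{-1/2}(X-\Sigma_Sb_S)\big\|^2 .
\]
The last expectation equals $N$ when $X$ is replaced by $\bar X$. By the coupling, it is $N+O\big(N(\sqrt{\Delta_S}+\Delta_S)\big)$. Since $H(M_S|X)\le LN\delta$ by \eqref{eq:gsingle}, the entropy bound follows.\hfill$\square$

\end{document}
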